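# A classification of the distinguished nilpotent pairs in all simple Lie algebras

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $\mathfrak g$ be a simple Lie algebra over an algebraically closed field $\Bbbk$ of characteristic zero, with adjoint group $G$. Among the nilpotent pairs in $\mathfrak g$, V. Ginzburg [G] singled out the *distinguished* ones. Their centralizer has no semisimple elements, and the associated bi-grading of $\mathfrak g$ has a Cartan subalgebra in degree $(0,0)$. He classified them for $\mathfrak{sl}_n$ and conjectured that they always form finitely many $G$-orbits.

A. Elashvili and D. Panyushev [EP, Theorem 3.6] gave a list for the classical algebras in terms of skew-graphs and deduced finiteness from it. They left the exceptional algebras open. Panyushev [P] proved finiteness for another class, the wonderful pairs. Starting from the list in [EP], R. Yu [Y] showed that distinguished pairs are wonderful in types $\mathbf A,\mathbf B,\mathbf C$, but not always in type $\mathbf D$. We know of no later work on the conjecture.

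In this paper we classify the distinguished pairs in every simple Lie algebra. In particular, we prove:

> *The number of $G$-orbits of distinguished pairs is finite if and only if $\mathfrak g$ is of type $\mathbf A_n,\mathbf B_n,\mathbf C_n,\mathbf F_4$ or $\mathbf G_2$. In types $\mathbf D_n$ $(n\ge4)$, $\mathbf E_6,\mathbf E_7,\mathbf E_8$ there are one-parameter families of orbits, and there are never two parameters.*

Thus Ginzburg's conjecture is false. Moreover, the list in [EP] is incomplete in type $\mathbf D$, and the finiteness statement deduced from it fails already for $\mathfrak{so}_8$. We supply the missing orbits. The classification of *principal* pairs in [EP] is not affected.

We work with roots rather than with a tautological representation. Skew-graphs are replaced by *skew systems*, which are pairs of sets of roots subject to purely combinatorial conditions. Distinguished orbits map onto the Weyl group orbits of skew systems, and each fibre is a point or a projective line with three or four points removed. The precise statement is Theorem 3.5. We do not tabulate the skew systems for $\mathbf F_4$ and $\mathbf E_n$.

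Section 1 introduces skew systems. The infinite families are constructed in section 2, and the classification is proved in section 3. Section 4 treats $\mathfrak{so}_{2n}$ explicitly, and also principal pairs and $\mathbf G_2$.

**Notation.** $T\subset G$ is a maximal torus, with Lie algebra $\mathfrak t$, root system $\Delta$ and Weyl group $W$. The $e_\mu$ are root vectors, and $\mathfrak z_\mathfrak g(\cdot)$ denotes the centralizer. Simple roots are numbered as in Bourbaki. References to [EP], [G], [P] follow the arXiv versions.

## 1 Preliminaries on distinguished pairs

A commuting pair $\mathbf e=(e_1,e_2)$ is *nilpotent* if it has an *associated semisimple pair* $\mathbf h=(h_1,h_2)$. This means that $h_1,h_2$ are commuting semisimple elements with rational eigenvalues and $[h_i,e_j]=\delta_{ij}e_j$. The pair $\mathbf e$ is *distinguished* if $\mathfrak z_\mathfrak g(\mathbf e)$ has no non-zero semisimple elements and $\mathfrak z_\mathfrak g(\mathbf h)$ is a Cartan subalgebra for some such $\mathbf h$. It is *principal* if $\dim\mathfrak z_\mathfrak g(\mathbf e)=\operatorname{rk}\mathfrak g$. Principal pairs are distinguished [G, §1].

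**1.1 Theorem** (Ginzburg, Panyushev; see [P, 1.4, 1.5]). *If $\mathfrak z_\mathfrak g(\mathbf h)\cap\mathfrak z_\mathfrak g(\mathbf e)=0$, then $\mathfrak z_\mathfrak g(\mathbf e)$ has no non-zero semisimple elements. For a pair with the latter property, all associated semisimple pairs are conjugate under the centralizer of $\mathbf e$ in $G$.*

**(1.2) Frames.** A *frame* is an ordered pair $(A,B)$ of subsets of $\Delta$ such that:

- $A\cup B$ spans $\mathbb Q\Delta$;
- there is a linear map $\deg:\mathbb Q\Delta\to\mathbb Q^2$, equal to $(1,0)$ on $A$ and to $(0,1)$ on $B$, which vanishes on no root.

The difference of two roots of equal degree is not a root. Hence the roots of a fixed degree have pairwise non-positive inner products. As they lie in an open half-space, *they are linearly independent*. This applies in particular to $A$ and to $B$.

Let $X(A,B)$ be the variety of commuting pairs
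$$e_1=\sum_{\alpha\in A}x_\alpha e_\alpha,\qquad e_2=\sum_{\beta\in B}y_\beta e_\beta,\qquad\text{with all }x_\alpha,y_\beta\ne0 .$$
We call $(A,B)$ the *support* of such a pair.

**1.3 Lemma.** *The distinguished pairs are exactly the conjugates of elements of the varieties $X(A,B)$. Conjugate pairs have $W$-conjugate supports. Two distinguished pairs with the same associated pair $\mathbf h\in\mathfrak t\times\mathfrak t$, for instance two elements of $X(A,B)$, are $G$-conjugate only if they are $T$-conjugate.*

*Proof.* A frame defines $\mathbf h$ by $\deg\mu=(\mu(h_1),\mu(h_2))$. Its two conditions say that $\mathfrak t\cap\mathfrak z_\mathfrak g(\mathbf e)=0$ and $\mathfrak z_\mathfrak g(\mathbf h)=\mathfrak t$. With Theorem 1.1, this gives the first assertion.

By the same theorem, an element taking $\mathbf e$ to $\mathbf e'$ can be chosen to take $\mathbf h$ to $\mathbf h'$. It then normalizes $\mathfrak t$. If $\mathbf h=\mathbf h'$, it lies in $T$, because the stabilizer of $\mathbf h$ in $W$ is generated by reflections and is therefore trivial. $\square$

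**(1.4) Squares, blocks and skew systems.** Fix a frame. A *decomposition* of a root $\gamma$ is an expression $\gamma=\alpha+\beta$ with $\alpha\in A$, $\beta\in B$. A root having a decomposition is called a *sum*. A *square* is an unordered pair of different decompositions $\alpha+\beta=\alpha'+\beta'$ of one root.

Regard a square as an edge $\alpha\alpha'$ of a graph $\Gamma_A$ with node set $A$, and also as an edge $\beta\beta'$ of a graph $\Gamma_B$ with node set $B$. We have $\alpha-\alpha'=\beta'-\beta$, and both $A$ and $B$ are linearly independent. So the graphs have no multiple edges, and *they have the same cycles*: the cycles are the minimal linearly dependent families of these differences.

Call two squares equivalent if they coincide or lie on a common cycle. The equivalence classes are the *blocks*. A block $\mathfrak b$ has node sets $A_\mathfrak b$ and $B_\mathfrak b$ of the same cardinality $k$, since the differences span a space of dimension $k-1$. It is *thin* if it is a single square, and *thick* otherwise; in the latter case $k\ge3$. The squares coming from one root $\gamma$ form a complete graph, so they lie in one block. We then say that $\gamma$ is a *sum of that block*.

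A frame is a **skew system** if

- **(S1)** every sum has at least two decompositions;
- **(S2)** every block has fewer sums than nodes, the number of nodes being $k$.

For $\mathfrak{sl}_n$, the sets $A$ and $B$ are the horizontal and vertical arrows of a skew-graph. Condition (S1) is then the rule for completing squares.

## 2 The examples of infinite families

**(2.1) Hexagonal skew-graphs.** We recall the classification in type $\mathbf B$ [EP, 2.4 and (3.3)]. The distinguished orbits in $\mathfrak{so}_{2n-1}$ correspond to pairs $\Gamma=(\Gamma_0,\Gamma_1)$ of connected centrally-symmetric skew-graphs with $2n-1$ nodes in all. The nodes of $\Gamma_1$ lie in $\mathbb Z^2$. Those of $\Gamma_0$, which may be empty, lie in $(\frac12+\mathbb Z)^2$. The nodes are the eigenvalues of $\mathbf h$ in the tautological module, and $e_1,e_2$ act along the horizontal and vertical arrows.

Call $\Gamma$ *hexagonal* if $\Gamma_1$ contains $(1,0)$ and $(0,1)$, but not $(1,1)$. For each $n\ge4$ there is an example $\Gamma(n)$, with $\Gamma_0=\varnothing$ and nodes
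$$(0,0),\quad\pm(1,0),\quad\pm(0,1),\quad\pm(j,-1)\quad(1\le j\le n-3).$$

For vectors $a,b$ of a quadratic space, put $(a\wedge b)(v)=(b,v)a-(a,v)b$. Let $\Gamma$ be hexagonal and let $\mathbf e'$ be the corresponding pair. It acts on $\mathbb V^\circ\oplus\Bbbk z$, where $z$ is a unit vector of degree $(0,0)$ and $\mathbb V^\circ=z^\perp$. Write
$$e_i'=e_i^\circ+f_i\wedge z,\qquad e_i^\circ\in\mathfrak{so}(\mathbb V^\circ),\quad f_i=e_i'z\neq0.$$
Now replace $\Bbbk z$ by a non-degenerate plane $U$ of degree $(0,0)$. Put $\mathbb V=\mathbb V^\circ\oplus U$ and
$$\mathbf e(u,w)=(e_1^\circ+f_1\wedge u,\ \ e_2^\circ+f_2\wedge w),\qquad u,w\in U.$$
The bracket of the two components is
$$[e_1^\circ,e_2^\circ]-(u,w)\,f_1\wedge f_2+(e_1^\circ f_2)\wedge w-(e_2^\circ f_1)\wedge u.\tag{2.2}$$
The last two terms vanish because $(1,1)$ is not a node. The case $u=w=z$ shows that $[e_1^\circ,e_2^\circ]=f_1\wedge f_2$. Hence $\mathbf e(u,w)$ is a commuting pair whenever $(u,w)=1$.

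**2.3 Proposition (series D).** *Suppose $(u,w)=1$ and $u,w$ are not both isotropic. Then $\mathbf e(u,w)$ is distinguished in $\mathfrak{so}(\mathbb V)$. The pairs of this form conjugate to it are the $\mathbf e(c\sigma u,c^{-1}\sigma w)$ with $c\in\Bbbk^*$ and $\sigma\in SO(U)$. In particular, $(u,u)(w,w)$ is an invariant, and there are infinitely many orbits.*

*Proof.* The centralizer of $\mathbf h$ is the Cartan subalgebra $\mathfrak t=\mathfrak t^\circ\oplus\mathfrak{so}(U)$, where $\mathfrak t^\circ\subset\mathfrak{so}(\mathbb V^\circ)$. Suppose $s^\circ+s_U\in\mathfrak t$ commutes with $\mathbf e(u,w)$. Then $u$ and $w$ are eigenvectors of $s_U$. One of them is not isotropic, so $s_U=0$. Then $s^\circ$ commutes with $\mathbf e'$, so $s^\circ=0$. By Theorem 1.1 the pair is distinguished.

By Lemma 1.3 it suffices to consider conjugation by $T$. An element of $T$ fixing $e_1^\circ$ and $e_2^\circ$ fixes $f_1\wedge f_2$. It therefore acts on $(u,w)$ as stated.

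Conversely, every $\sigma$ obviously occurs. The non-zero nodes of $\Gamma_1$ lie in the closed northwest and southeast quadrants, and no arrow joins these two parts. Multiplying the southeast part by $c$ and the northwest part by $c^{-1}$ realizes $c$. $\square$

**Remark.** For $\mathfrak{so}_8$ this can be checked directly. Take a basis $f_{\pm1},f_{\pm2},f_{\pm3}$ of $\mathbb V^\circ$ with $(f_i,f_j)=\delta_{i,-j}$. Let $f_1,f_2,f_3$ have degrees $(1,0),(0,1),(1,-1)$. The pair is
$$e_1=f_1\wedge u+f_2\wedge f_3,\qquad e_2=f_2\wedge w+f_1\wedge f_{-3},\qquad (u,w)=1.$$
Put $\xi_i=(f_i,v)$. The quadratic forms $Q_{ij}(v)=(e_ie_jv,v)$ are
$$Q_{11}=-(u,u)\xi_1^2,\qquad Q_{22}=-(w,w)\xi_2^2,\qquad Q_{12}=-2\xi_1\xi_2.$$
Thus $(u,u)(w,w)=4Q_{11}Q_{22}/Q_{12}^2$ is visibly invariant under conjugation.

We shall use the following posets, graded by $a+b+c$. A triple $(a,b,c)$ of integers is written $abc$.
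$$\Pi(p,q,r)=\{0\le a\le p,\ 0\le b\le q,\ 0\le c\le r\},\qquad \Sigma(p,r)=\{0\le b\le a\le p,\ 0\le c\le r\}.$$

**2.4 Proposition (series E).** *Each of $\mathbf E_6,\mathbf E_7,\mathbf E_8$ has a frame for which $X(A,B)$ meets infinitely many $G$-orbits.*

*Proof.* In $\mathbf E_6$, let $A$ consist of the simple roots other than $\alpha_4$, and put $e_1=\sum_Ae_\alpha$. The roots with $\alpha_4$-coefficient $1$ form the poset $\Pi(2,2,1)$. Their root spaces make up the module $\Bbbk^3\otimes\Bbbk^3\otimes\Bbbk^2$ over the Levi subalgebra. We choose the root vectors so that $\operatorname{ad}e_1$ takes each to the sum of those covering it.

Let $B$ be level $3$ of this poset. Then $(A,B)$ is a frame, with $\deg\alpha_4=(-3,1)$. The equation $[e_1,e_2]=0$ reads
$$y_{210}+y_{120}=y_{210}+y_{201}+y_{111}=y_{120}+y_{111}+y_{021}=0 .$$
Its solutions are
$$(y_{210},y_{120},y_{111},y_{201},y_{021})=(s,\,-s,\,t,\,-s-t,\,s-t).\tag{2.5}$$
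The stabilizer of $e_1$ in $T$ acts on $e_2$ by scalars. So $(s:t)$ is an invariant, by Lemma 1.3.

For $\mathbf E_7$ and $\mathbf E_8$ we use a subalgebra of maximal rank. The torus is the same, so we need only check that no further root has degree zero.

In $\mathbf D_6+\mathbf A_1\subset\mathbf E_7$, take the general pairs attached to $\Gamma(6)$, and add the root $\theta$ of $\mathbf A_1$ to $B$. The remaining roots have the form $\frac12(\pm\varepsilon_1\pm\dots\pm\varepsilon_6\pm\theta)$. The first coordinates of the degrees of the $\varepsilon_i$ are, up to sign, $0,1,0,1,2,3$. Their sum is odd, so none of these roots has degree zero.

In $\mathbf E_6+\mathbf A_2\subset\mathbf E_8$, take the family (2.5). Choose roots $\alpha,\beta$ of $\mathbf A_2$ at an angle of $60^\circ$, and add them to $A$ and $B$ respectively. The weight
$$\varpi_1=\tfrac13(4\alpha_1+3\alpha_2+5\alpha_3+6\alpha_4+4\alpha_5+2\alpha_6)$$
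has degree $(0,2)$, so all weights of $\mathbf E_6$ have degrees in $\mathbb Z^2$. Each remaining root of $\mathbf E_8$ is the sum of a weight of $\mathbf E_6$ and an element of $\pm\frac13(\alpha+\beta)+\mathbb Z\alpha+\mathbb Z\beta$. Its degree is therefore not integral. $\square$

## 3 Classification of the distinguished pairs

**(3.1) General scheme.** By Lemma 1.3 we have to describe the set $X(A,B)/T$ for each frame. It is empty if (S1) fails, so assume (S1).

Let $K$ be the kernel of the natural map $\mathbb Z^{A\sqcup B}\to\mathbb Z\Delta$. Each square gives an element $[\alpha]+[\beta]-[\alpha']-[\beta']$ of $K$. Let $K_0$ be the subgroup generated by all of these, and $K_\mathfrak b$ the subgroup generated by those from a block $\mathfrak b$.

Since $A$ is linearly independent, the projection $K\to\mathbb Z^B$ is injective. It maps $K_\mathfrak b$ onto the lattice of vectors on $B_\mathfrak b$ with coordinate sum zero. Every cycle lies in one block, so $K_0=\bigoplus_\mathfrak bK_\mathfrak b$. We obtain a surjection of tori
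$$\rho:(\Bbbk^*)^{A\sqcup B}\longrightarrow\operatorname{Hom}(K_0,\Bbbk^*)=\prod_\mathfrak b\operatorname{Hom}(K_\mathfrak b,\Bbbk^*).$$
Let $\gamma$ be a sum of $\mathfrak b$. After division by one of its monomials, the $\gamma$-component of the equation $[e_1,e_2]=0$ involves only characters from $K_\mathfrak b$. Let $Y_\mathfrak b\subset\operatorname{Hom}(K_\mathfrak b,\Bbbk^*)$ be defined by these equations, for all sums of $\mathfrak b$. Then
$$X(A,B)=\rho^{-1}\Big(\prod_\mathfrak bY_\mathfrak b\Big).\tag{$*$}$$
To compute $Y_\mathfrak b$, we may put all $x_\alpha=1$ and solve linear equations for $(y_\beta)\in(\Bbbk^*)^{B_\mathfrak b}/\Bbbk^*$. For a thin block, $Y_\mathfrak b$ is a point and the inequality in (S2) holds.

Three things remain. We determine the thick blocks, show that the fibres of $\rho$ are $T$-orbits, and show that a skew system has at most one thick block.

**3.2 Proposition.** *Let $\mathfrak b$ be a thick block of a frame satisfying (S1), and let $\Phi=\Delta\cap\mathbb Z(A_\mathfrak b\cup B_\mathfrak b)$. Then $\Phi$ has a base $A_\mathfrak b\cup\{\beta_0\}$. The set $B_\mathfrak b$ is a whole level, say level $\ell$, of the poset $\Phi(1)$ of roots with $\beta_0$-coefficient $1$. The only possibilities are the following.*

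| $\Phi$ | $A_\mathfrak b$ | $\Phi(1)$ | $\ell$ | nodes | sums | $Y_\mathfrak b$ |
|---|---|---|---|---|---|---|
| $\mathbf D_4$ | $3\mathbf A_1$ | $\Pi(1,1,1)$ | 2 | 3 | 1 | $\mathbb P^1$ minus 3 points |
| $\mathbf D_5$ | $\mathbf A_2+2\mathbf A_1$ | $\Pi(2,1,1)$ | 2 | 4 | 3 | a point |
| $\mathbf E_6$ | $2\mathbf A_2+\mathbf A_1$ | $\Pi(2,2,1)$ | 3 | 5 | 3 | $\mathbb P^1$ minus 4 points |
| $\mathbf E_7$ | $\mathbf A_3+\mathbf A_2+\mathbf A_1$ | $\Pi(3,2,1)$ | 3 | 6 | 5 | a point |
| $\mathbf E_7$ | $\mathbf A_4+\mathbf A_2$ | $\Sigma(3,2)$ | 4 | 6 | 5 | a point |
| $\mathbf D_4$ | $3\mathbf A_1$ | $\Pi(1,1,1)$ | 1 | 3 | 3 | $\varnothing$ |
| $\mathbf E_6$ | $2\mathbf A_2+\mathbf A_1$ | $\Pi(2,2,1)$ | 2 | 5 | 5 | $\varnothing$ |
| $\mathbf E_8$ | $\mathbf A_4+\mathbf A_3$ | $\Sigma(3,3)$ | 4 | 7 | 7 | $\varnothing$ |
| $\mathbf F_4$ | $\mathbf A_1+\tilde{\mathbf A}_2$ | $\Sigma(2,1)$ | 2 | 3 | 3 | $\varnothing$ |

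*In particular, $Y_\mathfrak b\neq\varnothing$ if and only if $\mathfrak b$ has fewer sums than nodes.*

*Proof.* **I.** Let $k$ be the number of nodes. Differences of elements of $B_\mathfrak b$ lie in $\mathbb ZA_\mathfrak b$, so $\Phi$ has rank $k+1$. It is irreducible, because the block is connected and the four roots of a square lie in one irreducible component.

Degrees on $\Phi$ are integral and non-zero. Order them lexicographically, second coordinate first. The $k$ roots of $A_\mathfrak b$ have the least possible positive degree, so they are simple. The remaining simple root $\beta_0$ must have degree $(-\ell,1)$ for some $\ell\ge0$.

Level $\ell$ of $\Phi(1)$ is the set of roots of $\Phi$ of degree $(0,1)$. These roots are linearly independent and lie in a $k$-dimensional space, so they are exactly the elements of $B_\mathfrak b$. Two of them are joined in $\Gamma_B$ if and only if they have a common cover in $\Phi(1)$. We therefore need a level with $\operatorname{rk}\Phi-1\ge3$ elements whose graph contains a cycle.

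**II.** Suppose $\Phi$ is of type $\mathbf A$, $\mathbf B$ or $\mathbf C$, or $\beta_0$ is a spin node of $\mathbf D_n$. Then $\Phi(1)$ is a product of at most two chains, or consists of the roots $\varepsilon_i+\varepsilon_j$. It embeds in $\mathbb Z^2$ with the covers as unit steps. Hence the graph of any level is a union of paths.

Let $\beta_0$ be node $j$ of $\mathbf D_{j+m}$, with $m\ge2$. Then $\Phi(1)$ is the product of a $j$-element chain and the poset of $2m$ weights $\pm\varepsilon_i$. The latter has one level of size two, and its other levels have size one. So $k=j+m-1\le\min(j+1,2m)$. This gives $m=2$ and $j\in\{2,3\}$, that is, the posets shown for $\mathbf D_4$ and $\mathbf D_5$.

In the exceptional types, the largest size of a level of $\Phi(1)$ for $\beta_0=\alpha_1,\alpha_2,\dots$ is read off the root tables:
$$\mathbf F_4:\ 2,3,2,2;\qquad \mathbf E_6:\ 2,3,4,5,4,2;\qquad \mathbf E_7:\ 3,5,5,6,6,4,3;\qquad \mathbf E_8:\ 5,6,6,6,7,6,5,3.$$
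The value $\operatorname{rk}\Phi-1$ occurs five times. The level sizes in all surviving cases are:

| poset | level sizes |
|---|---|
| $\Pi(1,1,1)$ | 1, 3, 3, 1 |
| $\Pi(2,1,1)$ | 1, 3, 4, 3, 1 |
| $\Pi(2,2,1)$ | 1, 3, 5, 5, 3, 1 |
| $\Pi(3,2,1)$ | 1, 3, 5, 6, 5, 3, 1 |
| $\Sigma(3,2)$ | 1, 2, 4, 5, 6, 5, 4, 2, 1 |
| $\Sigma(3,3)$ | 1, 2, 4, 6, 7, 7, 6, 4, 2, 1 |
| $\Sigma(2,1)$ | 1, 2, 3, 3, 2, 1 |

This leaves the nine listed cases and two more: $\mathbf E_8$ with $\ell=5$, and $\mathbf F_4$ with $\ell=3$. In these two we have $\Phi=\Delta$, $A=A_\mathfrak b$ and $B=B_\mathfrak b$. The root $330$, respectively $220$, covers a single element, which contradicts (S1).

**III.** In the nine listed cases, each element of level $\ell+1$ covers at least two elements. So the sums of $\mathfrak b$ form level $\ell+1$, and the equations of $Y_\mathfrak b$ are $[x,y]=0$. Here $y$ lies in level $\ell$, and $x=\sum_{A_\mathfrak b}e_\alpha$ is a principal nilpotent element of the Levi subalgebra with base $A_\mathfrak b$.

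In the last four rows, $\ell$ is below the middle level. By $\mathfrak{sl}_2$-theory, $\operatorname{ad}x$ is injective there, and $Y_\mathfrak b=\varnothing$.

In the first five rows, the module is a tensor product of standard modules and, for $\Sigma(3,2)$, of $\wedge^2\Bbbk^5$. So we may assume that $\operatorname{ad}x$ takes each basis vector to the sum of those covering it. The solutions are (2.5) for $\mathbf E_6$ and, in the other cases,
$$\begin{aligned}
\mathbf D_4:&\quad (y_{110},y_{101},y_{011})=(s,\,t,\,-s-t),\\
\mathbf D_5:&\quad (y_{200},y_{110},y_{101},y_{011})=s\,(1,-1,-1,2),\\
\mathbf E_7:&\quad (y_{300},y_{210},y_{120},y_{201},y_{111},y_{021})=s\,(1,-1,1,-1,2,-3),\\
\mathbf E_7:&\quad (y_{202},y_{112},y_{301},y_{211},y_{310},y_{220})=s\,(-2,3,2,-1,-1,1).
\end{aligned}$$
Requiring all coordinates to be non-zero gives the last column of the table. $\square$

The next statement is the root-theoretic form of the fact that a skew-diagram has no holes. Step I of its proof is the standard description of the moment map of a toric variety, cf. [F, §4.2].

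**3.3 Proposition.** *If $X(A,B)\ne\varnothing$, then $K=K_0$. Consequently, $X(A,B)/T=\prod_\mathfrak bY_\mathfrak b$.*

*Proof.* Since $X(A,B)$ is defined over $\mathbb Q$, we may take $\Bbbk=\mathbb C$. Identify $\mathfrak t$ with $\mathfrak t^*$ by the Killing form. Choose an antilinear anti-involution $x\mapsto x^*$ such that $e_\mu^*\in\mathbb Ce_{-\mu}$ and $|x|^2=(x,x^*)$ is positive definite. For $p\in\mathbb R^{A\sqcup B}$ put
$$a(p)=\sum_Ap_\alpha\alpha,\qquad b(p)=\sum_Bp_\beta\beta .$$

Let $(x,y)\in X(A,B)$, and let $p$ be the vector of squared norms of its root components. No difference of elements of $A$, or of $B$, is a root. Hence $[x,x^*]=a(p)$ and $[y,y^*]=b(p)$. Invariance of the form and the Jacobi identity give
$$(a(p),b(p))=\big|[x^*,y]\big|^2-\big|[x,y]\big|^2=\big|[x^*,y]\big|^2\ge0 .$$

**I.** *Every $p\ge0$ is congruent modulo $\mathbb RK_0$ to some $p'\ge0$ with $(a(p'),b(p'))\ge0$.*

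The coordinate sum is constant on $p+\mathbb RK_0$. By compactness it therefore suffices to treat the case where all coordinates of $p$ are positive.

Fix a point of $X(A,B)$, with squared norms $c_i$. Minimize $\sum_ip_i'(\log(p_i'/c_i)-1)$ over the non-negative $p'\in p+\mathbb RK_0$. At the minimum all $p_i'$ are positive, and the vector $(\log(p_i'/c_i))_i$ is orthogonal to $K_0$.

Multiply the $i$-th component of our point by $\sqrt{p_i'/c_i}$. For each sum $\gamma$, all terms in the $\gamma$-component of the bracket acquire the same factor. So we obtain a point of $X(A,B)$ with squared norms $p'$, and the preceding inequality applies.

**II.** Let $r\in K$. Choose an element of $r+\mathbb RK_0$ with the least sum of absolute values of coordinates. Write it as $p-q$, where $p,q\ge0$ have disjoint supports.

Replace $p$ and $q$ by vectors provided by step I. Their coordinate sums do not change, so by minimality their supports are still disjoint. Put $a=a(p)$, $b=b(p)$, $a'=a(q)$, $b'=b(q)$. Then
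$$(a,b)\ge0,\quad(a',b')\ge0,\quad(a,a')\le0,\quad(b,b')\le0,\quad a+b=a'+b'.$$
Therefore
$$|a-b'|^2=(a-b',\,a'-b)=(a,a')+(b,b')-(a,b)-(a',b')\le0 .$$
So $a=b'$ and $a'=b$. Comparing degrees, we get $p=q=0$. Thus $r\in\mathbb RK_0$.

**III.** The image of $K_0$ in $\mathbb Z^B$ consists of all vectors with coordinate sum zero on each connected component of $\Gamma_B$. This sublattice is saturated, and $K\to\mathbb Z^B$ is injective. Hence $K=K_0$.

Finally, the image of $T$ in $(\Bbbk^*)^{A\sqcup B}$ is the annihilator of $K$. So the fibres of $\rho$ are the $T$-orbits, and we conclude by $(*)$. $\square$

**3.4 Proposition.** *A skew system has at most one thick block. It has none unless $\Delta$ is of type $\mathbf D$ or $\mathbf E$.*

*Proof.* **I. The subsystem $L$.** In each of the first five rows of the table, $\Phi$ is simply-laced and some sum has three decompositions $\gamma=\alpha_i+\beta_i$, $i=0,1,2$. (Take $\gamma=111,\,111,\,211,\,211,\,212$ respectively.) Normalize the roots of $\Phi$ to have squared length $2$.

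The $\alpha_i$ are pairwise orthogonal. Otherwise some $\alpha_i+\alpha_j$ would be a root having product $2$ with $\gamma$, hence equal to $\gamma$, which is impossible by degree. So $\alpha_0,\alpha_1,\alpha_2,-\gamma$ is a base of a closed subsystem $L$ of type $\mathbf D_4$. For $\{i,j,l\}=\{0,1,2\}$ put
$$r_{0i}=\alpha_i,\qquad r_{1i}=-\beta_i,\qquad r_{2i}=\gamma-\alpha_j-\alpha_l .$$
The roots in row $a$ of this array have degree $d_a$, where
$$d_0=(1,0),\qquad d_1=(0,-1),\qquad d_2=(-1,1).$$
We have $(r_{ai},r_{bj})=\delta_{ab}+2\delta_{ij}-1$, and three roots taken from different rows and different columns have sum zero. The system $L$ consists of the $\pm r_{ai}$ and the six roots $g_{ab}=r_{ai}-r_{bi}$, which do not depend on $i$. Its only root of degree $(1,1)$ is $g_{01}=\gamma$.

Put $s_a=\frac13\sum_ir_{ai}$ and $c_i=\frac13\sum_ar_{ai}$, so that $r_{ai}=s_a+c_i$. We call the 24 weights of $L$ of length $1$ *short weights*. Eighteen of them are the $\pm m_{bj}$, where
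$$m_{bj}=s_b-\tfrac12c_j,\qquad\deg m_{bj}=d_b,\qquad(m_{bj},r_{ai})=\delta_{ab}-\delta_{ij}.$$
The other six are the $\frac12(c_j-c_l)$. They have degree $0$, and their product with $r_{ai}$ is $\delta_{ij}-\delta_{il}$. In each of the three $W(L)$-orbits of short weights, the degrees are $\pm d_0,\pm d_1,\pm d_2,0,0$.

Types $\mathbf A,\mathbf C,\mathbf G_2$ have no closed subsystem of type $\mathbf D_4$. In types $\mathbf B$ and $\mathbf F_4$, one orbit of short weights would consist of roots, and we would have a root of degree zero. This proves the second assertion.

In type $\mathbf D_n$ we have $L=\{\pm\varepsilon_i\pm\varepsilon_j\mid i\ne j\in I\}$, and the $\pm\varepsilon_i$ $(i\in I)$ form an orbit of short weights. Since $\deg\varepsilon_i\ne\pm\deg\varepsilon_j$ for all $i\ne j$, the set $I$ is unique. So $\gamma$ is unique, and there is at most one thick block.

From now on $\Delta$ is of type $\mathbf E$. Assume that two different thick blocks give $\gamma,L,r_{ai}$ and $\gamma',L',r'_{ai}$. Let $P$ be the orthogonal projection onto $\mathbb RL$, and put $p_{ai}=Pr'_{ai}$.

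A root outside $L$ projects to $0$ or to a short weight. If its degree is $d_a$, it has non-positive products with $r_{a0},r_{a1},r_{a2}$. Thus
$$r'_{ai}\notin L\ \Longrightarrow\ p_{ai}\in\{0\}\cup\{m_{bj}\mid b\ne a,\ j=0,1,2\}\cup\{-m_{aj}\mid j=0,1,2\}.\tag{$\dagger$}$$

**II. $L\cap L'=\varnothing$.** Suppose some $r'_{ai}$ lies in $L$. By symmetry, take $r'_{00}=r_{00}$. The roots $r'_{11}$ and $r'_{12}$ have product $-1$ with $r_{00}$. If neither lies in $L$, then $(\dagger)$ gives $p_{11}=p_{12}=m_{20}$. The vector $r'_{11}+r'_{12}$ then has the same length as its projection $2m_{20}$, so the two are equal. This is impossible by degree.

So we may assume $r'_{11}\in L$, and then $r'_{22}=-r'_{00}-r'_{11}\in L$. Whichever row we started from, $L\cap L'$ thus contains some $\alpha\in A$ and $\beta\in B$ such that $\alpha-\beta$ is a root. Write
$$\gamma=\alpha+\tilde\beta=\tilde\alpha+\beta,\qquad\gamma'=\alpha+\tilde\beta'=\tilde\alpha'+\beta .$$
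The roots $\alpha,\tilde\alpha,\tilde\alpha'$ are distinct, and $\tilde\alpha'+\tilde\beta=\tilde\alpha+\tilde\beta'$. This last vector is a root, since
$$(\tilde\alpha',\tilde\beta)=(\tilde\alpha',\tilde\alpha+\beta-\alpha)=(\tilde\alpha',\tilde\alpha)-1<0.$$
Hence $\alpha,\tilde\alpha,\tilde\alpha'$ form a triangle in $\Gamma_A$. It contains a square of $\gamma$ and a square of $\gamma'$, so the two blocks coincide, a contradiction.

Thus $(\dagger)$ applies to all $r'_{ai}$. If $g'_{ab}\in L$, then $g'_{ab}=g_{ab}$ by degree, and $(p_{a0},g_{ab})=1$. This is excluded by $(\dagger)$.

**III. The roots of $L'$ killed by $P$.** The quadratic form $Q(v)=|Pv|^2$ now takes only the values $0$ and $1$ on $L'$. For $\{a,b,c\}=\{0,1,2\}$, the set
$$F_a=\{r'_{a0},\,r'_{a1},\,r'_{a2},\,g'_{bc}\}$$
is an orthogonal basis of $\mathbb RL'$. Computing the trace of $Q$, we see that the number $N$ of elements of $F_a$ killed by $P$ does not depend on $a$.

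*Case $N=4$.* Here $L\perp L'$. A parabolic subsystem of $\Delta$ cannot be of type $2\mathbf D_4$, so the span of $L\cup L'$ contains a further root. This root is the sum of a short weight of $L$ and a short weight of $L'$. Applying $W(L)\times W(L')$, we obtain a root of degree zero.

*Case $N=2$ or $3$.* Choose standard coordinates $\varepsilon_1,\dots,\varepsilon_4$ for $L'$ such that $P$ kills $\varepsilon_1\pm\varepsilon_2$ and $P\varepsilon_3\ne0$. Then $Q(\varepsilon_3)=Q(\varepsilon_1+\varepsilon_3)=1$. So $\varepsilon_3=P\varepsilon_3$ is a short weight of both $L$ and $L'$. After a change of sign, its degree is $0$ or some $d_a$. In either case there are $a,i,j$ with $(\varepsilon_3,r_{ai})=(\varepsilon_3,r'_{aj})=1$. As $|p_{aj}|\le1$, we get $p_{aj}=\varepsilon_3$. Hence $(r'_{aj},r_{ai})=1$, which is impossible for roots of equal degree.

*Case $N=0$.* Here $Q(v)=\frac12|v|^2$ on $\mathbb RL'$, so $P$ maps $L'$ bijectively onto the short weights of $L$. By $(\dagger)$, the $\pm p_{ai}$ exhaust those of non-zero degree. So each $Pg'_{ab}$ has degree zero, and $\deg p_{ai}$ is independent of $a$. But no non-zero degree is allowed by $(\dagger)$ in all three rows.

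*Case $N=1$.* Suppose first that $Pg'_{bc}=0$, and let $a$ be the third index. Then $p_{bi}=p_{ci}\ne0$ for all $i$, and $(\dagger)$ forces their degree to be $d_a$. So $p_{a0}=-p_{b1}-p_{c2}$ has degree $-2d_a$, which is impossible.

Hence each row of $(p_{ai})$ contains exactly one zero, and these zeros lie in different columns. Renumber the columns of $L'$ so that $p_{aa}=0$. Then
$$p_{ba}=-p_{ab},\qquad p_{01}+p_{12}+p_{20}=0 .$$
By $(\dagger)$, each $p_{ab}$ with $a\ne b$ has the form $m_{bj}$ or $-m_{aj}$. Comparing degrees, the same sign occurs in $p_{01},p_{12},p_{20}$. Replacing $(A,B)$ by $(-B,-A)$ and interchanging the indices $0$ and $1$ reverses this sign, so we may take it to be plus. The three indices $j$ are then distinct. After renumbering the columns of $L$, we have
$$p_{01}=m_{11},\qquad p_{12}=m_{22},\qquad p_{20}=m_{00}.$$

**IV. The last configuration violates (S1).** We have $(r_{10},r'_{20})=(r_{21},r'_{01})=-1$. Therefore
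$$r_0^*=-r_{10}-r'_{20}\qquad\text{and}\qquad r_1^*=-r_{21}-r'_{01}$$
are roots, of degrees $d_0$ and $d_1$. Their projections are $m_{20}$ and $m_{01}$, so they differ from all $r_{ai}$ and $r'_{ai}$.

We have found seven roots of degree $d_0$ and seven of degree $d_1$. Roots of one degree are linearly independent and lie in a hyperplane of the span of $L\cup L'$. It follows that this span has dimension $8$. So $\Delta=\mathbf E_8$, $\ \mathbb R\Delta=\mathbb RL\oplus\mathbb RL'$, and there are no other roots of these two degrees.

Now $(r_{01},r'_{10})=1$, so $r_{01}-r'_{10}$ is a sum. Write it as $\mu_0-\mu_1$, with roots $\mu_a$ of degree $d_a$. The $\mathbb RL'$-component of $\mu_0$ has degree $0$, $d_0$ or $-d_2$. That of $\mu_1$ has degree $0$, $d_1$ or $-d_0$. The difference of these degrees must be $-d_1$, and this happens only for $\mu_0\in L$ and $\mu_1\in L'$. So the decomposition is unique, contrary to (S1). $\square$

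We can now state the classification.

**3.5 THEOREM.** *Let $\mathfrak g$ be a simple Lie algebra.*

1. *Passing to the support defines a surjection $\varphi$ from the set of $G$-orbits of distinguished pairs onto the set of $W$-orbits of skew systems in $\Delta$.*

2. *A skew system has at most one thick block, and this block is one of the first five in Proposition 3.2. The fibre of $\varphi$ over a skew system is*
   - *$\mathbb P^1$ minus three points, if there is a block of type $\mathbf D_4$;*
   - *$\mathbb P^1$ minus four points, if there is a block of type $\mathbf E_6$;*
   - *a single orbit in all other cases.*

3. *In types $\mathbf A_n,\mathbf B_n,\mathbf C_n,\mathbf F_4,\mathbf G_2$, the map $\varphi$ is a bijection, and the number of orbits is finite.*

4. *In types $\mathbf D_n$ $(n\ge4)$, $\mathbf E_6,\mathbf E_7,\mathbf E_8$, the distinguished pairs fall into finitely many single orbits and a finite, non-zero number of one-parameter families of orbits.*

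*Proof.* By $(*)$ and Proposition 3.2, $X(A,B)$ is non-empty exactly when $(A,B)$ is a skew system. With Lemma 1.3, this gives part 1 and identifies the fibre with $X(A,B)/T$. Parts 2 and 3 follow from Propositions 3.2–3.4. Part 4 follows from part 2, the finiteness of the set of frames, and Propositions 2.3 and 2.4. $\square$

## 4 Some complements to the classification

**(4.1) The list for $\mathfrak{so}_{2n}$.** The pairs constructed in [EP, 2.8] come from skew-graphs with connected centrally-symmetric components, of two kinds.

- There is one non-integral component and nothing else. Such a graph gives two orbits.
- There are two integral components meeting only at the origin, not both single nodes, and at most one non-integral component. Such a graph gives one orbit.

To describe the missing orbits, choose an isotropic basis $z_\pm$ of $U$ with $(z_+,z_-)=1$. Write $u=u_+z_++u_-z_-$ and $w=w_+z_++w_-z_-$, and put $t=u_+w_-$.

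**4.2 Theorem.** *The distinguished orbits in $\mathfrak{so}_{2n}$, $n\ge4$, are those of (4.1) together with the following ones, without repetition. For each hexagonal $\Gamma$ with $2n-1$ nodes, take the pairs $\mathbf e(u,w)$ such that $(u,w)=1$ and $u,w$ are linearly independent and not both isotropic. They form one orbit for each $t\in\Bbbk\setminus\{0,\frac12,1\}$, two orbits for $t=0$, and two orbits for $t=1$.*

*Proof.* We start with an observation about a commuting pair acting on a space with a basis of $\mathbf h$-eigenvectors. Suppose each $e_i$ has at most one non-zero entry in every row and column. Join the basis vectors by arrows accordingly. We claim that *the eigenvalues of $\mathbf h$ identify each connected component with a translate of a connected skew-graph*.

Indeed, write a shortest path between two nodes as a word in the steps right, left, up and down. By commutativity, adjacent steps "right" and "up" may be interchanged, and so may "left" and "down". If the word contained two opposite steps, these moves would bring some such pair together and shorten the path. So shortest paths are monotone in both coordinates. Hence different nodes of a component have different eigenvalues, and the rule for completing squares holds.

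Now let $\mathbf e$ be distinguished in $\mathfrak{so}(\mathbb V)$. Since $\mathbf h$ is regular, $U=\mathbb V_{0,0}$ has dimension $0$ or $2$, and the other eigenspaces are lines. Write
$$e_1=e_1^\circ+f_1\wedge u,\qquad e_2=e_2^\circ+f_2\wedge w,\qquad u,w\in U,\quad e_i^\circ\in\mathfrak{so}(U^\perp).$$
Here $f_1$ and $f_2$ span $\mathbb V_{1,0}$ and $\mathbb V_{0,1}$. If one of these spaces is zero, we put $u=0$, respectively $w=0$.

Whenever the observation applies, each component must be self-dual under the bilinear form. Otherwise the operator equal to $1$ on the component, to $-1$ on its dual and to $0$ elsewhere is a semisimple element of $\mathfrak z_\mathfrak g(\mathbf e)$. There are three cases.

(a) *$U\ne0$, and both $u$ and $w$ are isotropic or zero.* The observation applies with the basis $z_\pm$ of $U$. The vectors $z_+$ and $z_-$ have the same eigenvalue, so they lie in different components. These components are dual to each other. Hence this case does not occur.

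(b) *$U=0$, or $u$ and $w$ are multiples of vectors from one orthogonal basis of $U$.* The observation applies, and the components are centrally symmetric. As in [EP, (3.5.1)], each is integral or non-integral, and contains $(0,0)$ or $(\frac12,\frac12)$ accordingly. So we obtain a graph from (4.1). Normalizing the basis as in [EP, (3.3)] gives the corresponding pair.

(c) *Neither (a) nor (b) holds.* Then $u,w$ are linearly independent, not both isotropic, and $(u,w)\ne0$. Rescale $f_1$ so that $(u,w)=1$. Formula (2.2) gives
$$e_1^\circ f_2=e_2^\circ f_1=0,\qquad[e_1^\circ,e_2^\circ]=f_1\wedge f_2 .$$
Hence $e_i'=e_i^\circ+f_i\wedge z$ is a commuting pair in $\mathfrak{so}(U^\perp\oplus\Bbbk z)$, and $\mathbf h$ is regular there. An element of $\mathfrak t^\circ$ commuting with $\mathbf e'$ also commutes with $\mathbf e$, so $\mathbf e'$ is distinguished. Its skew-graph is hexagonal, because $e_i'z\ne0$ and $e_1'e_2'z=0$.

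An element bringing $(\mathbf e',\mathbf h)$ to standard form preserves $U^\perp$, and its restriction to $U^\perp$ extends to an element of $SO(\mathbb V)$. So $\mathbf e$ is conjugate to one of the pairs in the statement.

The graph $\Gamma$ is recovered from the eigenvalues of $\mathbf h$. Cases (b) and (c) are disjoint, since the subspaces $\Bbbk u=e_1\mathbb V_{-1,0}$ and $\Bbbk w=e_2\mathbb V_{0,-1}$ are determined by $(\mathbf e,\mathbf h)$. By Proposition 2.3, it remains to classify the solutions of $u_+w_-+u_-w_+=1$ under
$$(u_+,u_-,w_+,w_-)\mapsto(pu_+,\,qu_-,\,q^{-1}w_+,\,p^{-1}w_-),\qquad p,q\in\Bbbk^*.$$
Each $t\ne0,1$ gives one orbit, and $t=\frac12$ means that $u,w$ are proportional. For $t=0$, exactly one of $u_+,w_-$ vanishes, since $u,w$ are not both isotropic. This gives two orbits. The case $t=1$ is symmetric. $\square$

**Remark.** Case (c) is the one overlooked in part II of the sketch in [EP, (3.5.2)]. For our pairs in $\mathfrak{so}_8$, both envelopes $W_1$ and $W_2$ considered there are the whole of $\mathbb V$. Accordingly, the type $\mathbf D$ descriptions of centralizers in [Y] cover the pairs of (4.1) only.

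**4.3 Corollary.** *A pair lying in an infinite fibre of $\varphi$ is never principal, and neither is any additional pair of Theorem 4.2. In particular, the list of principal pairs in [EP, Theorem 3.6(2)] needs no additions.*

*Proof.* Each such pair lies in an irreducible variety of nilpotent pairs on which a non-constant function separates infinitely many orbits. This variety is $X(A,B)$ in the first case and $\{\mathbf e(u,w)\mid(u,w)=1\}$ in the second.

Every commuting pair satisfies $\dim\mathfrak z_\mathfrak g(\mathbf e)\ge\operatorname{rk}\mathfrak g$ by [R]. So being principal is an open condition on this variety. One principal member would therefore give infinitely many orbits of principal pairs. But there are only finitely many, by [G, 3.9]. $\square$

**(4.4) Example: $\mathbf G_2$.** If $B=\varnothing$, then $A$ must be a base. The other two candidates, of types $\mathbf A_2$ and $\mathbf A_1+\tilde{\mathbf A}_1$, give a root of degree zero. The case $A=\varnothing$ is symmetric.

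Otherwise $A=\{\alpha\}$ and $B=\{\beta\}$, with $\alpha,\beta$ linearly independent and $\alpha+\beta\notin\Delta$. Up to $W$, these are two long roots at $60^\circ$, or a long and a short root, in either order, at $30^\circ$ or $90^\circ$. By Theorem 3.5, $\mathbf G_2$ has exactly seven orbits of distinguished pairs.
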